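# A short proof of the Choi–Park theorem on symplectic fillings of small Seifert 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Park proved that the minimal symplectic fillings of a small Seifert 3-manifold with central weight $-b\le-4$ are listed by curve configurations, and that each is obtained from the minimal resolution by rational blowdowns. We prove this by induction on the resolution graph, using one local move. The proof uses neither the classification of lens space fillings nor the Bhupal–Ozbagci theorem, which it recovers. It also shows that a non-linear blowdown can be needed only when its graph is a subgraph of the resolution graph.

## 1. Introduction

Write $(c_1,\dots,c_m)$ for a chain of spheres of squares $-c_1,\dots,-c_m$, and $2^k$ for $k$ consecutive 2's. Let $\Gamma$ be the star-shaped graph with central weight $-b$ and $n$ legs, whose $i$th leg, read outward, is the continued fraction expansion of $\alpha_i/\beta_i$ with entries at least 2. We assume

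$$b\ge\max(2,n+1),\qquad\text{and}\qquad n\le 3\ \text{ or }\ n\le b-3. \tag{H}$$

This includes every small Seifert manifold ($n\le3$) with $b\ge4$.

The plumbing $M_\Gamma$ is the minimal resolution of a weighted homogeneous singularity. It is a symplectic filling of $Y=Y(-b;(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n))$ with its canonical contact structure $\xi$ [GS, PS]. Fillings are strong and are taken up to symplectic deformation equivalence.

A *rational blowdown* replaces a convex neighbourhood of a configuration of symplectic spheres by a rational homology ball filling of its boundary. We use two kinds of configuration:

- *Wahl chains*, the expansions of $p^2/(pq-1)$ for coprime $0<q<p$, with the usual balls $B_{p,q}$ [FS, Pa, Sy].
- The graphs $\Gamma_{p,q,r}$ of [SSW], with $p,q,r\ge0$, central weight $-4$, and legs $(2^q,p+3)$, $(2^r,q+3)$, $(2^p,r+3)$.

**Theorem.** *Assume* (H).

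1. *Every curve configuration for $\Gamma$ (defined in §3) determines a minimal filling of $(Y,\xi)$, and every minimal filling arises in this way. There are finitely many configurations. Each is obtained by blowing up a pencil or near-pencil of $b-1$ lines, taken together with one general line.*
2. *For every minimal filling $W$ there are minimal fillings $M_\Gamma=W_0,W_1,\dots,W_k=W$, each a rational blowdown of the one before. All these blowdowns are along Wahl chains, except that the first may be along a weighted subgraph $\Gamma_{p,q,r}$ of $\Gamma$.*

**Previous results.** Lisca [Li] classified the fillings of lens spaces. Bhupal and Ozbagci [BO1, BO2] showed that they arise by rational blowdowns. Quotient singularities are treated in [CP0, CPS]. Starkston [St1, St2] reduced the classification for $b\ge n+1$ to line arrangements, and showed that the blowdown statement can fail when $b=n+2$.

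For $n\le3$ and $b\ge4$, the theorem without its last sentence is the main theorem of Choi and Park [CP1]. Their proof sorts the configurations into four types, proves three surgery lemmas and a normal form for $b=4$, and then applies [BO1] to various linear plumbings. Their sequel [CP2] covers $b\ge n+3$ with the same strategy and lemmas. We know of no other proof for all small Seifert manifolds with $b\ge4$.

**What is new.** The types, the surgery lemmas and the appeal to [BO1] are replaced by one move (Proposition 5). Take the outermost $(-1)$-curve that meets only a given arm of the cap, contract it, and blow up the next node of the arm instead. This undoes one rational blowdown, after which a vertex of $\Gamma$ can be deleted. When the move is unavailable, a count shows that the filling is a disc bundle or a rational ball.

The restriction to *subgraphs* $\Gamma_{p,q,r}\subset\Gamma$ sharpens [CP1]. For instance, [CP1, Example 4.4] uses a three-legged blowdown for $b=4$ and legs $(3)$, $(2,3)$, $(3,4,2)$. That graph contains no $\Gamma_{p,q,r}$, so Wahl chains suffice for all its fillings.

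**Credit.** Section 3 follows the method of Lisca and Starkston. The growth operation of §4 is a case of the standard blow-ups of [CP1]. Making spheres visible by moving blow-up centres to nodes is an idea used in [SSW] and [CP1]. Our move was suggested by the almost toric picture of Wahl singularities [Ev], which the proof does not use. No result of [CP1] or [CP2] is used.

## 2. Background

### Chains

The expansions of $\alpha/\beta$ and $\alpha/(\alpha-\beta)$ are called *dual*. By Riemenschneider's rule [Ri], all dual pairs are generated from the pair $(2),(2)$ by the following step.

> **(D)** Raise the last entry of one chain by 1, and append a 2 to the other.

Equivalently, repeatedly blowing up a node on the $(-1)$-curve of $(2,1,2)$ produces exactly the chains $(y_1,\dots,y_m,1,z_h,\dots,z_1)$ with $y$ and $z$ dual. We also declare $(1)$ dual to the empty chain.

Wahl chains are generated from $(4)$ by the *Wahl step*: raise the entry at one end by 1, and attach a 2 at the other end [KSB, Proposition 3.11]. Comparing this with (D) gives:

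$$\text{if $y$ and $z$ are dual, then }(z_h,\dots,z_2,\;z_1+y_1,\;y_2,\dots,y_m)\text{ is a Wahl chain.}\tag{1}$$

### Pairs

Put $d=b-1$, and regard $\Gamma$ as having $d$ legs, of which $d-n$ are empty. The *cap graph* has a central sphere $L$ of square $+1$ and $d$ *arms*, read outward from $L$, dual to the legs. An arm is *trivial* if it is $(1)$, and *essential* otherwise.

A *pair* $P=(X,K)$ for $\Gamma$ is a closed connected symplectic 4-manifold $X$ with a configuration $K$ of symplectic spheres meeting transversally and positively according to the cap graph. Pairs are *equivalent* if they are related by diffeomorphisms and by deformations through pairs.

The *standard pair* $S_\Gamma$ is built as follows. In the Hirzebruch surface $\mathbb F_1$, take a $(+1)$-section $L$, the $(-1)$-section, and $d$ fibres. Blow up the points where the fibres meet the $(-1)$-section. Then blow up nodes until the $i$th fibre reads, starting from $L$,

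$$\text{arm } i,\qquad\text{a $(-1)$-curve }E_i,\qquad\text{leg $i$ reversed}.$$

This surface contains $K$ and $\Gamma$ disjointly.

We quote three standard results, which are also the starting point of [CP1].

**(A) Caps** ([SSW], [GS], [St1, §§2.1–2.2], [LM]). After a deformation near $K$, the configuration $K$ has a small concave neighbourhood $\nu K$, unique up to deformation, with boundary $(Y,\xi)$. Its complement is a filling $W(P)$ that depends only on the equivalence class of $P$. Every filling $W$ arises in this way, from the pair $W\cup\nu K$. Moreover $W(S_\Gamma)=M_\Gamma$.

**(B) Blowing down** ([Mc], [Li, §4], [St1, §2], [St2, §§3–4]). Every pair is an iterated symplectic blow-up of $\mathbb{CP}^2$ away from the line $L$. The first spheres of the arms are proper transforms of lines $L_1,\dots,L_d$ which, together with $L$, are $J$-holomorphic for a tame $J$. The remaining spheres of $K$ are proper transforms of exceptional spheres. Let $\ell=[L],e_1,\dots,e_N$ be the resulting orthogonal basis of $H_2(X)$. Then $W(P)$ is minimal if and only if no $e_s$ is orthogonal to all components of $K$. In that case we call $P$ *minimal*.

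**(C) Isotopy** ([St2, Proposition 4.1]). Suppose that no line of a $J$-holomorphic line arrangement contains more than two points of multiplicity at least 3. Then the arrangement is isotopic to a complex one, through symplectic arrangements with the same incidences.

A rational blowdown of a pair means one performed away from $K$. By (A), it is a rational blowdown of the corresponding filling, so we work with pairs throughout.

The *homological data* of a pair consist of the lattice $H_2(X)$, the functional $c_1$, and the classes of the components of $K$. They determine the set $\{e_s\}$, which is the set of classes $e$ with $e\cdot\ell=0$, $e^2=-1$ and $c_1(e)=1$. In particular they determine whether the pair is minimal.

## 3. Curve configurations

Call a pair *complex* if $X$ is an iterated complex blow-up $\pi\colon X\to\mathbb{CP}^2$ away from the line $L$, the curve $K$ is complex, and the form is Kähler. The choice of Kähler form does not affect the equivalence class.

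An *exceptional curve* is an irreducible curve contracted by $\pi$. It is *extra* if it is not a component of $K$. Exceptional components of $K$ have square at most $-2$, so every exceptional $(-1)$-curve is extra. Such curves represent distinct classes $e_s$, so they are pairwise disjoint.

**Lemma 1.** *A complex pair is minimal if and only if every exceptional $(-1)$-curve meets $K$.*

*Proof.* Necessity follows from (B). Conversely, $e_s$ is represented by the total transform of the $s$th exceptional curve. The support $Z$ of this divisor misses $L$. It contains a $(-1)$-curve, so it meets $K$. Since $K$ is connected, some component $C$ of $K$ meets $Z$ without lying in it. Then $e_s\cdot C>0$. ∎

A *model* is a complex pair in which every extra curve is a $(-1)$-curve meeting $K$. Models are minimal by Lemma 1. As in [CP1], the *curve configuration* of a model is the weighted dual graph of the total transform of $L\cup L_1\cup\dots\cup L_d$, with $K$ marked.

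The lines $L_1,\dots,L_d$ form a *pencil* if they have a common point. They form a *near-pencil* if they do not, but all except one do.

**Proposition 2.**

(a) *The lines $L_1,\dots,L_d$ of any pair form a pencil or a near-pencil.*

(b) *Every minimal pair is equivalent to a model.*

(c) *Minimal pairs with isomorphic homological data are equivalent.*

*Proof.* (a) This is clear for $d\le3$. Every point $L_i\cap L_j$ is blown up, and the line of a trivial arm is blown up exactly twice. So such a line contains at most two of these points.

If $d=4$, then (H) gives a trivial arm, and two of the other three lines meet its line at the same point. If $d\ge5$, then (H) gives two trivial arms, whose lines meet at a point $x$. A line missing $x$ must pass through the only other intersection point on each of them, so there is at most one such line.

(b) By (a), we can apply (C). Performing small blow-ups along the isotopy, we may assume that the pair is complex.

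Let $x_1,\dots,x_N$ be the successive centres of blow-up. By minimality, each $x_s$ lies on the image of $K$ at that stage. The components of this image are smooth, and any two meet transversally and at most once. Record the following *instructions*:

- the incidences among the lines;
- for each $s$, which components of the image of $K$ contain $x_s$;
- for each $s$, which component of $K$, if any, the $s$th blow-up creates.

Consider all complex pairs built from these instructions. The arrangement varies in a connected space, by (a). A centre prescribed to lie on two or more components is determined. A centre prescribed to lie on exactly one varies in a punctured sphere. So these pairs form a connected smooth projective family, and they are all equivalent.

Choose each centre of the second kind off the extra curves. A centre of the first kind is automatically off them, because the total transform has normal crossings along every exceptional curve. The extra curves then keep square $-1$, and they meet $K$ by Lemma 1. This is a model.

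(c) By (b), we may compare two models. For a component $C$ of $K$, the number $e_s\cdot C$ equals $1$ if the curve $C$ is already present and contains $x_s$, equals $-1$ if the $s$th blow-up creates $C$, and equals $0$ otherwise.

In a model no centre lies on an extra curve. So these numbers determine which centres are infinitely near to which, and we may blow up in the same order in both models. The numbers also determine the instructions; in particular, lines are concurrent exactly when some $e_s$ meets all their proper transforms. Hence both models lie in the connected family of (b). ∎

**Proof of Theorem (1).** A curve configuration determines the homological data. Indeed, $L$ and the exceptional curves form a basis of $H_2(X)$, the graph gives all intersection numbers with this basis, and adjunction gives $c_1$. So, by (A) and Proposition 2, each configuration determines one minimal filling, and all minimal fillings occur.

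Each blow-up lowers the square of a component of $K$, so $N\le\sum_{C\ne L}(1-C^2)$. Running through the finitely many instructions of this length, starting from a pencil or near-pencil, lists all configurations. ∎

### Leaves and bridges

In a complex pair, call an exceptional $(-1)$-curve $E$ a *leaf* if $E\cdot K=1$, and a *bridge* if $E\cdot K\ge2$.

Consider a model, and a blown-up point $x\in\mathbb{CP}^2$ lying on $\mu$ of the lines. An arm minus its first sphere is connected and is contracted by $\pi$, so it lies over a single point of its line. Hence $\pi^{-1}(x)$ and the $\mu$ arms together form a tree of curves $T_x$. Each component of $T_x$ is either extra or in one of these arms. Collapsing each arm to a vertex and counting edges gives

$$\sum_{E\text{ extra, over }x}(E\cdot K-1)=\mu-1 .$$

We obtain:

> **(T)** An extra curve meets each arm at most once. Over $x$ there is at least one extra curve, and there are at most $\mu-1$ bridges.

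## 4. Adding a vertex

Fix an arm of a pair $P$ and an integer $k\ge1$. Blow up a point of the last sphere of the arm, then a point of the new exceptional sphere, and so on, $k$ times in all. Each centre must lie on no other sphere of $K$ and on no earlier sphere of this sequence. Add the first $k-1$ new spheres to the arm. We call the result a *growth* of $P$. The arm changes by

$$(a_1,\dots,a_j)\longmapsto(a_1,\dots,a_{j-1},\,a_j+1,\,2^{k-1}).$$

By (D), the growth is a pair for the graph $\Gamma^+$ obtained by adding one vertex of weight $-(k+1)$ at the end of the corresponding leg.

**Lemma 3.**

(a) *Growth is well defined on equivalence classes, commutes with rational blowdowns, and takes $S_\Gamma$ to $S_{\Gamma^+}$. A pair is minimal if and only if its growth is.*

(b) *A complex pair with a leaf on the last sphere of an essential arm is a growth.*

*Proof.* (a) The choices of centres form a connected set. The blow-ups can be made in an arbitrarily small neighbourhood of $K$, whereas a rational blowdown takes place away from $K$. This proves the first two claims.

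In $S_\Gamma$, choose every centre on the proper transform of $E_i$. Then $E_i$ becomes the new vertex, the spheres of $\Gamma$ are untouched, and the result is $S_{\Gamma^+}$.

Each old class $e_s$ keeps its intersection numbers with the old components and is orthogonal to the new ones. Each new class meets the component on which its centre lay. So the claim on minimality follows from (B).

(b) Write the arm as $(a_1,\dots,a_j,2^{k-1})$, with $a_j\ge3$ or $j=1$. Contract the leaf, and then the last $k-1$ spheres of the arm. What remains is $(a_1,\dots,a_{j-1},a_j-1)$, which is an essential or trivial arm. ∎

## 5. The move

A blowdown along a Wahl chain can be recognised from homology alone.

**Lemma 4.** *Let $P'=(X',K')$ and $P=(X,K)$ be pairs for $\Gamma$, with $P$ minimal. Let $R\subset X'\setminus K'$ be a Wahl chain, and let $R^\perp\subset H_2(X')$ be its orthogonal complement. Suppose there is an isometric embedding $R^\perp\to H_2(X)$ of finite index that preserves $c_1$ and takes the classes of $K'$ to the corresponding classes of $K$. Then $P$ is equivalent to the rational blowdown of $P'$ along $R$.*

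*Proof.* Let $X''$ be the blowdown, and let $V\subset X'$ be the complement of a neighbourhood of $R$. The exact sequence of $(X',V)$ identifies $H_2(V)$ with $\Lambda=R^\perp$. Since $X''$ is the union of $V$ and a rational ball, the map $\Lambda\to H_2(X'')$ is also an embedding of the stated kind.

Thus $H_2(X)$ and $H_2(X'')$ are unimodular lattices between $\Lambda$ and $\Lambda^*$. Each contains $\Lambda$ with index $|\Lambda^*/\Lambda|^{1/2}$.

Since $H_2(X')$ is unimodular, $\Lambda^*/\Lambda$ is isomorphic to the discriminant group of the saturation of $\langle R\rangle$. That group is a subquotient of $\langle R\rangle^*/\langle R\rangle\cong\mathbb Z/p^2$, so it is cyclic. A finite cyclic group has at most one subgroup of each order, so the two lattices coincide.

The two functionals $c_1$ agree, because they agree on $\Lambda$. So the two pairs have the same homological data. In particular both are minimal, and Proposition 2(c) applies. ∎

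**Proposition 5.** *Let $P=(X,K)$ be a model with a leaf on an essential arm. Then there is a growth $P'$ of a minimal pair such that $P$ is equivalent either to $P'$ or to a rational blowdown of $P'$ along a Wahl chain.*

*Proof.* Choose a leaf $e$ on this arm as far from $L$ as possible. Let $C$ be the sphere it meets, and let $D_1,\dots,D_m$ be the spheres of the arm beyond $C$, with $D_j^2=-y_j\le-2$. If $m=0$, Lemma 3 applies with $P'=P$. So assume $m\ge1$, and let $K^\flat$ be the union of the components of $K$ other than the $D_j$.

*Step 1: construction.* Contract $e$, and blow up the node $C\cap D_1$ instead. Call the new surface $X_1$. Both $X$ and $X_1$ are one-point blow-ups of the same surface, so we identify

$$H_2(X_1)=H_2(X)=:H,$$

with the new exceptional curve in the class $e$. This identification preserves $c_1$ and the classes of $K^\flat$.

In $X_1$, the sphere $C$ is followed by curves in the classes $e,\ D_1-e,\ D_2,\dots,D_m$. They form the chain $(1,\,1+y_1,\,y_2,\dots,y_m)$. Blow up the node between the first two, obtaining $(2,1,2+y_1,y_2,\dots,y_m)$.

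Let $(z_1,\dots,z_h)$ be dual to $(y_1,\dots,y_m)$. By (D), further blow-ups at nodes on the $(-1)$-curve give a surface $X'$ in which $C$ is followed by

$$\big(\ \underbrace{y_1,\dots,y_m}_{D'_1,\dots,D'_m},\ \underbrace{1}_{E},\ \underbrace{z_h,\dots,z_2,\ z_1+y_1,\ y_2,\dots,y_m}_{R}\ \big).$$

Put $K'=K^\flat\cup D_1'\cup\dots\cup D_m'$. Then $P'=(X',K')$ is a complex pair for $\Gamma$. The chain $R$ misses $K'$, and it is a Wahl chain by (1).

For example, if $m=1$ and $y_1=2$, there is one new class $f$. Then $D_1'=e-f$, $E=f$, and $R$ is the $(-4)$-sphere $D_1-e-f$.

*Step 2: $P'$ is a growth of a minimal pair.* The exceptional $(-1)$-curves of $X'$ are $E$ and the extra curves of $X$ other than $e$. The latter are untouched by Step 1. Each of them meets $K^\flat$, since otherwise (T) would make it a leaf on some $D_j$, contrary to the choice of $e$. The curve $E$ is a leaf on the last sphere $D_m'$. So $P'$ is minimal by Lemma 1, and it is a growth of a minimal pair by Lemma 3.

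*Step 3: $P$ is the blowdown of $P'$ along $R$.* Regard $H$ as the sublattice of $H_2(X')$ orthogonal to the curves contracted by $X'\to X_1$. These are $D_2',\dots,D_m',E$ and the first $h-1$ spheres of $R$. Put

$$U=H\cap R^\perp=\{u\in H:\ u\cdot D_1=u\cdot e,\quad u\cdot D_j=0\ \text{ for } j\ge2\}.$$

Given $v\in R^\perp$, add multiples of $D'_m,D'_{m-1},\dots,D'_1$ in turn to make it orthogonal to $E,D'_m,\dots,D'_2$ in turn. The multiples are unique, and no step disturbs the earlier ones. The result lies in $U$. Hence, as groups,

$$R^\perp=U\oplus\mathbb ZD_1'\oplus\dots\oplus\mathbb ZD_m' .$$

Define $\varphi\colon R^\perp\to H_2(X)$ by $\varphi(u)=u$ for $u\in U$, and $\varphi(D_j')=D_j$. For $u\in U$ we have

$$u\cdot D_1'=u\cdot e=u\cdot D_1,\qquad u\cdot D_j'=0=u\cdot D_j\quad(j\ge2).$$

Also $D_i'\cdot D_j'=D_i\cdot D_j$. So $\varphi$ preserves the intersection form. It preserves $c_1$ on $U$ by the blow-up formula, and on the $D_j'$ by adjunction. The classes of $K^\flat$ lie in $U$, so $\varphi$ takes the classes of $K'$ to those of $K$.

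Finally, $U$ has corank $m$ in $H$, so $R^\perp$ has the same rank as $H$. Since $R^\perp$ is nondegenerate, $\varphi$ is injective with image of finite index. Lemma 4 now applies. ∎

## 6. When the move is unavailable

**Proposition 6.** *Let $P$ be a model with no leaf on any essential arm. Then either $P$ is equivalent to $S_\Gamma$, or $\Gamma$ is a Wahl chain or some $\Gamma_{p,q,r}$ and $P$ is equivalent to a rational blowdown of $S_\Gamma$ along all of $\Gamma$.*

*Proof.* **Suppose a trivial arm has a leaf $e$.** That arm has class $\ell-e-c$, where $c$ is one of the $e_s$. Every sphere $C$ in another arm is orthogonal to this class and to $e$, so $c\cdot C=\ell\cdot C$. In particular $c\cdot C$ is never $-1$.

Thus $c$ is an extra curve, and it meets exactly the first spheres of all the arms. So the lines form a pencil, and $c$ is the only curve over its centre. Each line must also be blown up at another point, so each arm has a leaf by (T). Hence all arms are trivial, with classes $\ell-c-e_i$ for distinct $e_i$. These are the homological data of $S_\Gamma$, and Proposition 2(c) applies.

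**Now suppose there are no leaves.** Let $t$ be the number of bridges. Then $K$ has $1+d+(N-t)$ components. Since $Y$ is a rational homology sphere, Mayer–Vietoris gives $b_1(W(P))=b_3(W(P))=0$ and

$$b_2(W(P))=t-d. \tag{2}$$

For a pencil, (T) would give $t\le d-1$, which is impossible. So the lines form a near-pencil, and $d\ge3$.

No centre is a smooth point of the total transform. Such a centre would create a branch of some $T_x$ containing a $(-1)$-curve. That curve would lie on no path between first spheres, so it would be a leaf.

Hence over a double point $L_i\cap L_j$ there is a chain joining the two lines. By (T) it contains exactly one exceptional $(-1)$-curve. So every centre after the first is a node on the most recent exceptional curve.

If there is a second centre over this point, it lies on exactly one of the two lines, say $L_j$. We then say that $L_i$ *owns* the point. In this case $L_i$ is blown up only once over the point, and the first exceptional curve is the second sphere of arm $i$. Consequently:

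> A line owns at most one point. A line that owns a point has an essential arm, so it is blown up at least three times in all.

*The case $d=3$.* There are three double points, so $t=3=d$. If no point is owned, all arms are trivial and $\Gamma=(4)$.

Otherwise, say $L_1$ owns $L_1\cap L_2$. Then $L_1$ is blown up at least twice over $L_3\cap L_1$, so $L_3$ owns that point. Likewise $L_2$ owns $L_2\cap L_3$.

So, with indices mod 3, arm $i$ continues over $L_i\cap L_{i+1}$, and the bridge there meets the first sphere of arm $i+1$. Therefore all centres over this point lie on $L_{i+1}$. Let their number be $k_i+2$, where $k_i\ge0$. Then arm $i$ is $(k_{i-1}+2,\,2^{k_i+1})$, and its dual leg is $(2^{k_{i-1}},\,k_i+3)$. Thus $\Gamma=\Gamma_{k_1,k_3,k_2}$.

*The case $d\ge4$.* Let $L_2,\dots,L_d$ pass through $x$. By (H), some arm is trivial. Its line is not $L_1$, which contains $d-1\ge3$ intersection points. So it is blown up once at $x$ and once at its intersection with $L_1$.

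The first exceptional curve over $x$ therefore meets this trivial arm. So it is extra, and it is the only curve over $x$. Hence $t=1+(d-1)=d$.

No $L_i$ with $i\ge2$ owns a point, since it would then be blown up only twice. So at most one point, say $L_1\cap L_2$, is blown up more than once.

After one blow-up at each intersection point, the arms are $(d-2),(1),\dots,(1)$. The corresponding graph is the Wahl chain $(2^{d-3},d+1)$. Each further blow-up, of which the first is on $L_2$, appends a 2 to one of the first two arms and raises the last entry of the other. By (D), this is a Wahl step on the graph. So $\Gamma$ is a Wahl chain.

In both cases $W(P)$ is a rational homology ball, by (2). By (A), the pair $P$ is obtained from $S_\Gamma$ by replacing $M_\Gamma$ with this ball. If $\Gamma$ is a Wahl chain, the inclusion of the cap in $X$ gives an embedding $\Gamma^\perp\to H_2(X)$ as in Lemma 4. So in that case the ball may be taken to be the usual $B_{p,q}$. ∎

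The models found for $\Gamma_{p,q,r}$ are the configurations $C_{p,q,r}$ of [CP1], up to the order of the indices. So our three-legged blowdowns use the same rational balls as theirs.

## 7. Proof of Theorem (2)

We prove the statement for minimal pairs, by induction on the number of vertices of $\Gamma$. By Proposition 2, a minimal pair $P$ may be assumed to be a model.

If no essential arm has a leaf, Proposition 6 gives the result. This includes the case where $\Gamma$ has one vertex.

Otherwise, Proposition 5 gives a minimal pair $P^-$ and a growth $P'$ of it, such that $P$ is equivalent to $P'$ or to a blowdown of $P'$ along a Wahl chain. The graph $\Gamma^-$ of $P^-$ is $\Gamma$ with the end vertex of one leg deleted, so it satisfies (H). By induction, there is a sequence of rational blowdowns of the required kind from $S_{\Gamma^-}$ to $P^-$, through minimal pairs.

Apply the growth to every term. By Lemma 3, this gives a sequence from $S_\Gamma$ to $P'$, through minimal pairs and along the same configurations. If the first configuration is a subgraph of $\Gamma^-$, it remains a subgraph of $\Gamma$. Append the blowdown from $P'$ to $P$ if it is needed, and pass to fillings by (A). ∎

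Every linear graph with weights at most $-2$ satisfies (H) when an end vertex is taken as the centre. So the case $n\le1$ is the blowdown theorem of Bhupal and Ozbagci for lens spaces.
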